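# A short proof of the log-concave Bernstein theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klartag and Lehec proved that a function is the Laplace transform of a log-concave measure on the half-line if and only if its alternating Taylor coefficients are log-concave. We give a short, self-contained proof. The rescaled coefficients form a histogram $f_t$ satisfying $(x-y)^2f_t(x)f_t(y)\le 1$. Along a subsequence, these histograms either converge pointwise to a log-concave density or collapse to a point. Bernstein's theorem itself is not needed. An appendix gives a short proof of the discrete Prékopa–Leindler inequality from the same paper.

## 1. The theorem, earlier work, and what is new

A non-negative function $g$ on $[0,\infty)$, or on $\{0,1,2,\dots\}$, is *log-concave* if
$$
g(\lambda x+(1-\lambda)y)\ge g(x)^\lambda g(y)^{1-\lambda} \tag{1}
$$
whenever $0<\lambda<1$ and all three points lie in its domain. A measure on $[0,\infty)$ is *log-concave* if it has a log-concave density or equals $c\delta_b$ for some $b,c\ge0$.

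**Theorem 1** (Klartag–Lehec [KL, Theorem 1.1]). *Let $\varphi:[0,\infty)\to\mathbb R$ be continuous, and $C^\infty$ on $(0,\infty)$. Put*
$$
a_t(n)=(-1)^n\frac{\varphi^{(n)}(t)}{n!}\qquad(t>0,\ n\ge0).
$$
*The sequence $(a_t(n))_{n\ge0}$ is log-concave for every $t>0$ if and only if there is a finite log-concave measure $\mu$ on $[0,\infty)$ with*
$$
\varphi(s)=\int_{[0,\infty)}e^{-sx}\,d\mu(x)\qquad(s\ge0).
$$

### Earlier work

The "if" direction is a classical moment inequality; see Berwald [Ber], Karlin, Proschan and Barlow [KPB], and Borell [Bo1]. It is quoted in [KL].

The "only if" direction is due to Klartag and Lehec, and theirs is the only earlier proof I know. It has the following stages.

1. Bernstein's theorem supplies $\mu$, and the central limit theorem for Poisson variables gives an inversion formula for it.
2. The coefficients are interpolated log-linearly, and an Euler–Maclaurin estimate controls the error.
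3. A separate argument excludes an atom at $0$, unless $\mu$ is concentrated there.
4. The Prékopa–Leindler inequality is applied to the interpolants. In the limit it gives an inequality for the $\mu$-measures of intervals whose endpoints are not atoms.
5. After a translation that moves the atoms off the rationals, a lemma of Borell [Bo2], proved by differentiation of measures, shows that $\mu$ is log-concave.

### What is new

The contribution is the proof of "only if" in Section 2, which needs none of these five stages. It constructs the density directly as a pointwise limit of step functions, so its log-concavity is just the limit of (1). If the step functions are unbounded, the elementary inequality (5) forces $\varphi$ to be an exponential. There is no unknown measure whose atoms or singular part must be analysed.

Besides Taylor's formula and the basic theorems of integration, the only tool is **Helly's selection theorem**: a sequence of functions on $[0,\infty)$ that is uniformly bounded, with uniformly bounded total variation, has a pointwise convergent subsequence.

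Several ingredients are classical. The weights $t^na_t(n)$, also used in [KL], come from the standard inversion of the Laplace transform [F, Chapter XIII]. The remainder estimate in Step 1 is the usual proof that completely monotone functions are analytic; see [W, Chapter IV]. Using log-concavity to obtain local limits is familiar from Bender [Ben]. The proof of "if" in Section 3 is a form of the standard symmetrization argument from total positivity [K]. It is included so that no part of Theorem 1 rests on a quoted inequality.

### Two consequences of the definition

First, a log-concave function or sequence that attains its maximum is non-decreasing before the maximum point and non-increasing after it. Second,
$$
g(u)g(v)\ge g(x)g(y)\qquad\text{if } u,v\in[x,y]\text{ and }u+v=x+y. \tag{2}
$$
This is trivial if $\{u,v\}=\{x,y\}$. Otherwise, multiply the instances of (1) at $u$ and at $v$.

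## 2. Proof of "only if"

All the $a_t(n)$ are non-negative, so $\varphi$ is non-negative and non-increasing. If $\varphi(0)=0$, take $\mu=0$. Otherwise normalize so that $\varphi(0)=1$. Define
$$
p_t(n)=t^na_t(n),\qquad f_t(x)=t\,p_t(\lfloor tx\rfloor)\quad(x\ge0).
$$
Each sequence $p_t$ is log-concave.

**Step 1. The $f_t$ are probability densities whose Laplace transforms tend to $\varphi$.**

For $0<s<t$, Taylor's formula reads
$$
\varphi(s)=\sum_{n<N}a_t(n)(t-s)^n+R_N(s),\qquad R_N(s)=N\int_s^t(u-s)^{N-1}a_u(N)\,du .
$$
All terms are non-negative, so $0\le R_N\le1$ on $(0,t)$. For $u\in[s,t]$ we have $u-s\le\theta\,(u-s/2)$, where $\theta=(t-s)/(t-s/2)<1$. Hence $R_N(s)\le\theta^{N-1}R_N(s/2)\to0$, and
$$
\varphi(s)=\sum_{n\ge0}p_t(n)\,(1-s/t)^n. \tag{3}
$$
Letting $s\downarrow0$ gives $\int_0^\infty f_t=\sum_np_t(n)=1$.

Now fix any $s>0$ and put $\sigma=t(1-e^{-s/t})$. Then $0<\sigma<t$, and $\sigma\to s$ as $t\to\infty$. By (3),
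$$
\int_0^\infty e^{-sx}f_t(x)\,dx=\frac\sigma s\sum_{n\ge0}p_t(n)e^{-sn/t}=\frac\sigma s\,\varphi(\sigma)\ \xrightarrow[t\to\infty]{}\ \varphi(s). \tag{4}
$$

**Step 2. The function $f_t$ cannot be large at two distant points.**

For integers $0\le i\le k\le j$, (2) and the arithmetic–geometric mean inequality give
$$
\sqrt{p_t(i)p_t(j)}\le\tfrac12\bigl(p_t(k)+p_t(i+j-k)\bigr).
$$
Summing over $k=i,\dots,j$ yields $(j-i+1)\sqrt{p_t(i)p_t(j)}\le1$. Given $0\le x\le y$, take $i=\lfloor tx\rfloor$ and $j=\lfloor ty\rfloor$. Since $t(y-x)\le j-i+1$, we obtain
$$
(x-y)^2f_t(x)f_t(y)\le1\qquad(x,y\ge0). \tag{5}
$$

**Step 3. Passing to the limit.**

Since $p_t(n)\to0$ as $n\to\infty$, the function $f_t$ attains its maximum $M_t$ at some point $x_t$. Let $t\to\infty$ along a sequence on which $M_t$ either stays bounded or tends to infinity.

*Case A: $M_t$ stays bounded.* Each $f_t$ rises and then falls, so its total variation is at most $2M_t$. By Helly's theorem, $f_t\to f$ pointwise along a subsequence. Dominated convergence and (4) give
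$$
\varphi(s)=\int_0^\infty e^{-sx}f(x)\,dx\qquad(s>0).
$$
Letting $s\downarrow0$ extends this to $s=0$, so $\int_0^\infty f=1$.

Let $0\le x<z<y$. For large $t$ we have $\lfloor tx\rfloor<\lfloor tz\rfloor<\lfloor ty\rfloor$, and (1) for $p_t$ gives
$$
f_t(z)\ge f_t(x)^{\lambda_t}f_t(y)^{1-\lambda_t},\qquad 
\lambda_t=\frac{\lfloor ty\rfloor-\lfloor tz\rfloor}{\lfloor ty\rfloor-\lfloor tx\rfloor}\longrightarrow\frac{y-z}{y-x}\in(0,1).
$$
In the limit this is (1) for $f$. So $d\mu=f\,dx$ is the required measure.

*Case B: $M_t\to\infty$.* Put $\varepsilon=M_t^{-1/2}$. By (5), $f_t(x)\le\varepsilon^2/(x-x_t)^2$, so $f_t$ has mass at most $2\varepsilon$ on $\{|x-x_t|>\varepsilon\}$. On $[0,\infty)$, the function $e^{-sx}$ is $s$-Lipschitz with values in $[0,1]$. Therefore
$$
\Bigl|\int_0^\infty e^{-sx}f_t(x)\,dx-e^{-sx_t}\Bigr|\le s\varepsilon+2\varepsilon\longrightarrow0 .
$$
By (4), $e^{-sx_t}\to\varphi(s)$ for every $s>0$. Since $\varphi(s)>0$ for small $s$, the points $x_t$ converge to a finite limit $b\ge0$. Thus $\varphi(s)=e^{-sb}$, and $\mu=\delta_b$ is the required measure. ∎

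## 3. Proof of "if"

Fix $t>0$. Differentiation under the integral sign gives
$$
a_t(n)=\int\frac{x^n}{n!}\,e^{-tx}\,d\mu(x).
$$
If $\mu=c\delta_b$, this equals $ce^{-tb}b^n/n!$. That sequence either vanishes for all $n\ge1$ or is positive with decreasing ratios $b/(n+1)$, so it is log-concave.

Otherwise $\mu$ is non-zero and has a log-concave density $f$. Then $0<a_t(n)<\infty$ for all $n$, so it suffices to show that $a_t(n)^2\ge a_t(n-1)a_t(n+1)$ for $n\ge1$. The function $g(x)=e^{-tx}f(x)$ is log-concave, and
$$
a_t(n)=\int_0^\infty\frac{x^n}{n!}\,g(x)\,dx,\qquad 
a_t(n+1)=\int_0^\infty\!\!\int_0^\infty\frac{x^n}{n!}\,g(x+h)\,dx\,dh\qquad(n\ge0),
$$
the second formula by Fubini's theorem.

For $x,y,h>0$, put $D=g(x+h)g(y)-g(x)g(y+h)$. Exchanging $x$ and $y$ changes the sign of $D$, and $D\ge0$ for $x<y$ by (2). Hence
$$
\begin{aligned}
(n-1)!\,n!\,\bigl[a_t(n)^2-a_t(n-1)a_t(n+1)\bigr]
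&=\iiint_{x,y,h>0}x^{n-1}y^n\,D\;dx\,dy\,dh\\
&=\iiint_{0<x<y,\ h>0}(xy)^{n-1}(y-x)\,D\;dx\,dy\,dh\ \ge\ 0 .
\end{aligned}
$$
The integrals converge absolutely because all the $a_t(n)$ are finite. This completes the proof of Theorem 1. ∎

## Appendix. The discrete Prékopa–Leindler inequality

This appendix is independent of the rest of the paper. The following is [KL, Theorem 1.4], written multiplicatively.

**Theorem 2** (Klartag–Lehec). *Suppose that $f,g,h,k:\mathbb Z\to(0,\infty)$ satisfy*
$$
f(x)g(y)\le h\Bigl(\Bigl\lfloor\frac{x+y}2\Bigr\rfloor\Bigr)\,k\Bigl(\Bigl\lceil\frac{x+y}2\Bigr\rceil\Bigr)\qquad(x,y\in\mathbb Z). \tag{6}
$$
*Then $\bigl(\sum f\bigr)\bigl(\sum g\bigr)\le\bigl(\sum h\bigr)\bigl(\sum k\bigr)$.*

The original proof uses a stochastic variational formula for Poisson processes. Gozlan, Roberto, Samson and Tetali [GRST] gave a transport proof. Halikias, Klartag and Slomka [HKS] gave an elementary proof of a more general result by induction over finite sets.

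The proof below rests on the observation that (6) is preserved when neighbouring values are added. Its algebraic step is the two-point case of the four functions theorem [AD], a version of which is also used in [HKS]. Preserving the hypothesis under smoothing is the strategy of heat-flow proofs in the continuous setting; see [BH].

*Proof.* Let $Su(x)=u(x)+u(x+1)$. We claim that $Sf,Sg,Sh,Sk$ also satisfy (6). Fix $x,y$, put $i=\lfloor(x+y)/2\rfloor$ and $j=\lceil(x+y)/2\rceil$, and expand $Sf(x)\,Sg(y)$ and $Sh(i)\,Sk(j)$ into four terms each. By (6),
$$
f(x)g(y)\le h(i)k(j),\qquad f(x+1)g(y+1)\le h(i+1)k(j+1). \tag{7}
$$
The remaining terms on the left are $\alpha=f(x)g(y+1)$ and $\beta=f(x+1)g(y)$. Those on the right are $h(i)k(j+1)$ and $h(i+1)k(j)$. Call these $\gamma,\delta$ respectively if $x+y$ is even, and $\delta,\gamma$ if it is odd.

Then (6) gives $\alpha,\beta\le\gamma$, and multiplying the inequalities (7) gives $\alpha\beta\le\gamma\delta$. Since $(\gamma-\alpha)(\gamma-\beta)\ge0$,
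$$
\alpha+\beta\le\gamma+\alpha\beta/\gamma\le\gamma+\delta .
$$
Adding (7) proves the claim.

Apply the claim $2n$ times and evaluate (6) at $x=y=-n$:
$$
S^{2n}f(-n)\cdot S^{2n}g(-n)\le S^{2n}h(-n)\cdot S^{2n}k(-n). \tag{8}
$$
For any positive function $u$ on $\mathbb Z$,
$$
\frac{S^{2n}u(-n)}{\binom{2n}n}=\sum_{|m|\le n}\frac{\binom{2n}{n+m}}{\binom{2n}n}\,u(m)=\sum_{|m|\le n}u(m)\prod_{r=1}^{|m|}\frac{n-r+1}{n+r}.
$$
Each product increases to $1$ as $n\to\infty$, so this sum increases to $\sum u$. Divide (8) by $\binom{2n}n^2$ and let $n\to\infty$. ∎

## References

[AD] R. Ahlswede and D. E. Daykin, *An inequality for the weights of two families of sets, their unions and intersections*, Z. Wahrsch. Verw. Gebiete 43 (1978), 183–185.

[BH] F. Barthe and N. Huet, *On Gaussian Brunn–Minkowski inequalities*, Studia Math. 191 (2009), 283–304.

[Ben] E. A. Bender, *Central and local limit theorems applied to asymptotic enumeration*, J. Combin. Theory Ser. A 15 (1973), 91–111.

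[Ber] L. Berwald, *Verallgemeinerung eines Mittelwertsatzes von J. Favard für positive konkave Funktionen*, Acta Math. 79 (1947), 17–37.

[Bo1] C. Borell, *Complements of Lyapunov's inequality*, Math. Ann. 205 (1973), 323–331.

[Bo2] C. Borell, *Convex set functions in $d$-space*, Period. Math. Hungar. 6 (1975), 111–136.

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[GRST] N. Gozlan, C. Roberto, P.-M. Samson and P. Tetali, *Transport proofs of some discrete variants of the Prékopa–Leindler inequality*, arXiv:1905.04038.

[HKS] D. Halikias, B. Klartag and B. A. Slomka, *Discrete variants of Brunn–Minkowski type inequalities*, arXiv:1911.04392.

[K] S. Karlin, *Total Positivity*, Stanford University Press, 1968.

[KPB] S. Karlin, F. Proschan and R. E. Barlow, *Moment inequalities of Pólya frequency functions*, Pacific J. Math. 11 (1961), 1023–1033.

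[KL] B. Klartag and J. Lehec, *Poisson processes and a log-concave Bernstein theorem*, Studia Math. 247 (2019), 85–107; arXiv:1802.04176.

[W] D. V. Widder, *The Laplace Transform*, Princeton University Press, 1941.
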